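# A direct proof of the k-contact Marsden–Meyer–Weinstein reduction theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Lucas, Rivas, Vilariño and Zawora proved their reduction theorem for $k$-contact manifolds by first developing a reduction theory for exact $k$-symplectic manifolds and then applying it to a symplectisation. We give a one-page proof on the original manifold. It rests on the fact that a linear form vanishing on the common kernel of a family of linear forms lies in their span. The proof also shows that, given the first of their two sufficient conditions, the second is necessary. We make explicit two points that the original statement leaves implicit, and show by examples that the statement is false without them.

## 1. Introduction

### Known results

Symplectic reduction is due to Marsden and Weinstein [8] and to Meyer [9]. Willett [10] reduced contact manifolds at the preimage of a ray in $\mathfrak g^*$, under the assumption $\ker\mu+\mathfrak g_\mu=\mathfrak g$. Grabowska and Grabowski [6] studied contact reduction through symplectic covers. For polysymplectic manifolds, Marrero, Román-Roy, Salgado and Vilariño [7] found two conditions that together suffice for reduction at a level set. Blacker [1] gave a necessary and sufficient condition in terms of double orthogonals.

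The $k$-contact reduction theorem, including the choice of reduction group used below, is due to de Lucas, Rivas, Vilariño and Zawora [4, Theorem 4.14]. Their proof has four stages.

1. Prove a reduction theorem along rays for exact $k$-symplectic manifolds [4, 3.12–3.23]. This constructs $k$ symplectic vector spaces as double quotients and studies $k$ maps into them. Some steps are referred to [7].
2. Lift the form, the action and the momentum map from $M$ to $\mathbb R^\times\times M$ [4, 4.10 and 4.12].
3. Translate the hypotheses from $M$ to $\mathbb R^\times\times M$ [4, 4.13].
4. Reduce there, remove the factor $\mathbb R^\times$, and verify the $k$-contact axioms.

That paper also has a criterion of Blacker's type [4, Theorem 4.9]. It assumes that the degenerate directions are exactly the orbit directions, which is the main thing to be proved here.

I know of no other proof for general $k$. The recent treatment of rays in [3] concerns $k=1$ and momenta vanishing on $[\mathfrak g,\mathfrak g]$.

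### What is new

Section 3 replaces the four stages by one short lemma and a direct check of the definition. It uses no symplectisation, no auxiliary quotient spaces and no earlier reduction theorem. As in [4], the action need not be free or proper, and the momentum map need not be a submersion. The conclusion is sharpened to an equivalence. The same argument gives the exact $k$-symplectic theorem of [4] and the reduction of the dynamics (Section 5).

The statement printed in [4] needs two qualifications. The tangent space in its first condition must be the linearised one, which is how the proof in [4] uses it. Also, a quotient of dimension $k$ must either be admitted as $k$-contact or be excluded by hypothesis. Section 4 shows that both qualifications are unavoidable.

The lemma adapts to rays and one-forms the classical kernel computation of [8], in the presymplectic form found in [5, Lemmas 1 and 2]. The descent of the form and the use of Reeb fields are standard; compare [4, 10].

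## 2. Setting and statement

Manifolds are smooth and second countable, and submanifolds are embedded. The index $\alpha$ runs from $1$ to $k$, and repeated indices are not summed.

### $k$-contact forms

Let $\eta=(\eta^1,\dots,\eta^k)$ be an $\mathbb R^k$-valued one-form on $M$. Put
$$\omega^\alpha=d\eta^\alpha,\qquad \ker\eta=\bigcap_\alpha\ker\eta^\alpha,\qquad \ker d\eta=\bigcap_\alpha\ker\omega^\alpha .$$
The form $\eta$ is *$k$-contact* if $\ker\eta$ has corank $k$, $\ker d\eta$ has rank $k$, and their intersection is zero. Equivalently,
$$\eta_x\colon\ker d\eta_x\longrightarrow\mathbb R^k\quad\text{is bijective for every }x\in M. \tag{$*$}$$
Both kernels are then smooth subbundles, being kernels of bundle maps of constant rank. The *Reeb fields* $R_1,\dots,R_k$ are the sections of $\ker d\eta$ that $\eta$ maps to the standard basis $e_1,\dots,e_k$.

The definition in [4] also asks that $\ker\eta\ne0$, that is, $\dim M>k$. We keep track of this separately.

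### The momentum map

Let a Lie group $G$ act on $M$ and preserve $\eta$. For $\xi\in\mathfrak g$ write
$$\xi x=\tfrac{d}{dt}\big|_{t=0}\exp(t\xi)x\in T_xM.$$
The momentum map has components $J^\alpha\colon M\to\mathfrak g^*$, defined by $\langle J^\alpha(x),\xi\rangle=\eta^\alpha(\xi x)$. Since $\eta^\alpha$ is invariant, Cartan's formula gives
$$\langle dJ^\alpha(w),\xi\rangle=-\omega^\alpha(\xi x,w)\qquad(w\in T_xM). \tag{1}$$
Invariance and the identity $\xi(gx)=g_*\big((\mathrm{Ad}_{g^{-1}}\xi)x\big)$ give
$$J^\alpha(gx)=g\cdot J^\alpha(x),\qquad\text{hence}\qquad dJ^\alpha(\xi x)=\xi\cdot J^\alpha(x), \tag{2}$$
where the dot denotes the coadjoint action.

### The reduction data

Fix $\mu=(\mu^1,\dots,\mu^k)\in(\mathfrak g^*)^k$. Some of the $\mu^\alpha$ may be zero. With $\mathbb R^\times=\mathbb R\setminus\{0\}$, put
$$N_\alpha=(J^\alpha)^{-1}(\mathbb R^\times\mu^\alpha),\qquad N=\bigcap_\alpha N_\alpha,$$
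$$\mathfrak k_\alpha=\{\xi\in\ker\mu^\alpha:\ \xi\cdot\mu^\alpha\in\mathbb R\mu^\alpha\},\qquad \mathfrak k=\bigcap_\alpha\mathfrak k_\alpha .$$
Each $\mathfrak k_\alpha$ is a subalgebra. Indeed, the stabiliser of $\mathbb R\mu^\alpha$ is one, and $\langle\mu^\alpha,[\xi,\zeta]\rangle=-\langle\xi\cdot\mu^\alpha,\zeta\rangle=0$ for $\xi,\zeta\in\mathfrak k_\alpha$.

Let $K$ be the connected Lie subgroup of $G$ with Lie algebra $\mathfrak k$; it is called $K_{[\mu]}$ in [4]. It preserves each set $\mathbb R^\times\mu^\alpha$, so by (2) it preserves $N$.

At a point $x\in N$, define two subspaces of $T_xM$:
$$W_\alpha=\{w:\ dJ^\alpha(w)\in\mathbb R\mu^\alpha\},\qquad D_\alpha=(\ker\eta^\alpha_x\cap\ker\omega^\alpha_x)+\mathfrak k_\alpha x .$$
Thus $W_\alpha$ is the tangent space to $N_\alpha$ obtained by linearising its defining condition. It is written $T_xN_\alpha$ in [4]; see Section 4.1.

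**Theorem 1.** *Let $G$ act on a $k$-contact manifold $(M,\eta)$ and preserve $\eta$. Suppose that $i\colon N\hookrightarrow M$ is a non-empty submanifold, that $Q=N/K$ is a manifold, and that the projection $\pi\colon N\to Q$ is a submersion. Then there is a unique $\mathbb R^k$-valued one-form $\bar\eta$ on $Q$ with*
$$\pi^*\bar\eta=i^*\eta .$$
*Suppose further that*
$$W_\alpha=T_xN+D_\alpha\qquad\text{for all }x\in N\text{ and all }\alpha. \tag{A}$$
*Then $\bar\eta$ is $k$-contact if and only if*
$$T_xN\cap D_1\cap\dots\cap D_k=\mathfrak kx\qquad\text{for all }x\in N. \tag{B}$$
*In that case the Reeb fields of $\eta$ are tangent to $N$ and project to those of $\bar\eta$, and $\ker\bar\eta\neq0$ exactly when $\dim Q>k$.*

Conditions (A) and (B) are the two conditions of [4, Theorem 4.14]. That theorem is the "if" direction.

## 3. The proof

**Lemma 2.** *At every $x\in N$,*
$$D_\alpha=\{v\in W_\alpha:\ \eta^\alpha(v)=0,\ \ \omega^\alpha(v,W_\alpha)=0\}.$$

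*Proof.* The annihilator of $\ker\mu^\alpha$ is $\mathbb R\mu^\alpha$. So (1) gives
$$W_\alpha=\{w:\ \omega^\alpha(\xi x,w)=0\ \text{ for all }\xi\in\ker\mu^\alpha\}. \tag{3}$$
We have $J^\alpha(x)=\lambda\mu^\alpha$ for some $\lambda\ne0$. For $\xi\in\ker\mu^\alpha$, the definition of $J^\alpha$ and (2) therefore give
$$\eta^\alpha(\xi x)=0,\qquad\text{and}\qquad \xi x\in W_\alpha\iff\xi\in\mathfrak k_\alpha. \tag{4}$$
By (3) and (4), both summands of $D_\alpha$ lie in the right-hand side of the lemma.

Conversely, let $v$ lie in the right-hand side. By (3), the linear form $\omega^\alpha(v,\cdot)$ vanishes on the common kernel of the forms $\omega^\alpha(\xi x,\cdot)$ with $\xi\in\ker\mu^\alpha$. These forms make up a vector space, so
$$\omega^\alpha(v,\cdot)=\omega^\alpha(\xi x,\cdot)\qquad\text{for some }\xi\in\ker\mu^\alpha .$$
The vector $c=v-\xi x$ thus lies in $\ker\omega^\alpha$. It lies in $\ker\eta^\alpha$ by (4), and in $W_\alpha$ by (3). Hence $\xi x=v-c\in W_\alpha$, and (4) gives $\xi\in\mathfrak k_\alpha$. So $v=c+\xi x\in D_\alpha$. ∎

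*Proof of Theorem 1.* We construct $\bar\eta$ and then check $(*)$ at $\pi(x)$, for an arbitrary $x\in N$.

**Step 1: the form descends.** The orbit map from $K$ onto the fibre of $\pi$ through $x$ is equivariant, so it has constant rank. A surjective map of constant rank is a submersion. Hence the kernel of $\pi_*$ at $x$ is $\mathfrak kx$.

By (4), $\eta$ vanishes on $\mathfrak kx$. So the formula
$$\bar\eta(\pi_*v)=\eta(v)\qquad(v\in T_xN) \tag{5}$$
defines $\bar\eta$ at $\pi(x)$, and it is the only possible definition. It does not depend on the choice of $x$ in the fibre, because $K$ preserves $\eta$ and $\pi$. The form $\bar\eta$ is smooth, because it equals $\sigma^*i^*\eta$ for any local section $\sigma$ of $\pi$.

Since $\pi^*d\bar\eta=i^*d\eta$ and $\pi_*$ is onto, every $v\in T_xN$ satisfies
$$\pi_*v\in\ker d\bar\eta\iff\omega^\alpha(v,T_xN)=0\ \text{ for all }\alpha. \tag{6}$$

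**Step 2: $\bar\eta$ maps $\ker d\bar\eta$ onto $\mathbb R^k$.** By (1), $dJ^\alpha(R_\beta)=0$ on $M$ for all $\alpha,\beta$. So the local flow of $R_\beta$ preserves $N$, and $R_\beta(x)\in T_xN$. By (5) and (6), the vector $\pi_*R_\beta(x)$ lies in $\ker d\bar\eta$, and $\bar\eta$ maps it to $e_\beta$.

**Step 3: this map is injective exactly when (B) holds at $x$.** Let $v\in T_xN$. By (A) we have $v\in W_\alpha$, so $\omega^\alpha(v,D_\alpha)=0$ by Lemma 2. Using (A) again,
$$\omega^\alpha(v,T_xN)=0\iff\omega^\alpha(v,W_\alpha)=0 .$$
Together with (5), (6) and Lemma 2, this yields
$$\pi_*v\in\ker\bar\eta\cap\ker d\bar\eta\iff v\in D_1\cap\dots\cap D_k .$$
The map $\pi_*$ is onto with kernel $\mathfrak kx$. Hence $\ker\bar\eta\cap\ker d\bar\eta$ is zero at $\pi(x)$ if and only if (B) holds at $x$.

By $(*)$, Steps 2 and 3 prove the equivalence. Step 2 also identifies the Reeb fields of $\bar\eta$ and shows that $\ker\bar\eta$ has rank $\dim Q-k$. ∎

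## 4. The hypotheses

This section compares Theorem 1 with the wording of [4]. The proof above does not depend on it.

### 4.1 The tangent space in (A)

A point $y$ is a *weak regular value* of a map $F$ if $F^{-1}(y)$ is a submanifold whose tangent spaces are the kernels of $dF$. In [4], $\mu$ is assumed to be a weak regular value of $J$, and each $\mu^\alpha$ a weak regular value of $J^\alpha$. The sets $N$ and $N_\alpha$ are taken to be submanifolds, and the left side of (A) is written $T_xN_\alpha$.

The proofs in [4] identify such tangent spaces with the linearised ones; see Lemmas 3.14(2) and 4.7(2) there. Moreover, the proof of the main theorem uses weak regularity for the lifted map
$$\tilde J^\alpha\colon\mathbb R^\times\times M\to\mathfrak g^*,\qquad\tilde J^\alpha(s,x)=sJ^\alpha(x),$$
which [4, Lemma 4.12] treats as equivalent to weak regularity for $J^\alpha$. In this lifted form, the hypothesis does justify the identification.

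**Proposition 3.** *If $N_\alpha$ is a submanifold and $\mu^\alpha$ is a weak regular value of $\tilde J^\alpha$, then $T_xN_\alpha=W_\alpha$ for all $x\in N$.*

*Proof.* Clearly $T_xN_\alpha\subset W_\alpha$. Let $w\in W_\alpha$, and choose $s\neq0$ with $sJ^\alpha(x)=\mu^\alpha$. Since $dJ^\alpha(w)\in\mathbb RJ^\alpha(x)$, there is $a\in\mathbb R$ with
$$d\tilde J^\alpha_{(s,x)}(a,w)=aJ^\alpha(x)+s\,dJ^\alpha(w)=0.$$
So $(a,w)$ is the velocity of a curve in $(\tilde J^\alpha)^{-1}(\mu^\alpha)$. Its projection to $M$ is a curve in $N_\alpha$ with velocity $w$. ∎

Thus Theorem 1 contains the theorem of [4] under the regularity hypothesis that its proof uses. If instead one assumes weak regularity only for the unlifted map and reads $T_xN_\alpha$ literally, the statement is false, already for $k=1$.

**Example 4.** Let $M=\mathbb R^3$ and $\eta=dz+p\,dq$. Let $G=\mathbb R^2$ act by
$$(a,b)(q,p,z)=(q+a+2bp,\ p,\ z+a-bp^2).$$
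This action preserves $\eta$, and $J=(1+p,\ p^2)$. Every non-empty level set of $J$ is a plane $p=\text{const}$ with tangent space $\ker dJ$. So every value of $J$ is weakly regular.

Take $\mu=(1,0)$. Then $N=N_1=\{p=0\}$, and $K=\{0\}\times\mathbb R$ fixes $N$ pointwise. So $\pi$ is the identity and $D_1=0$. Condition (B) holds, and so does $T_xN_1=T_xN+D_1$. But $Q$ is a plane, which carries no contact form.

Here $W_1=T_xM\ne T_xN_1$, so Theorem 1 does not apply. By Proposition 3, the example also shows that the two notions of weak regularity are not equivalent.

### 4.2 The dimension of the quotient

Let $G=\mathbb R$ act on $(\mathbb R^3,dz+p\,dq)$ by translating $q$, and take $\mu=0$. Then $J=p$ is a submersion, and (A) and (B) hold. The quotient is $(\mathbb R,dz)$, so $\ker\bar\eta=0$.

If $\ker\eta\neq0$ is made part of the definition, one must therefore assume $\dim Q>k$. By Theorem 1 this is exactly what is needed. For $k=1$ the point is noted in [4, Section 5].

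### 4.3 Condition (A) cannot be dropped

One might try to shorten the proof further by using (B) alone, as proposed for polysymplectic level sets in [5, Proposition 1]. The next example rules this out. A similar polysymplectic example appears in [2].

Let $M=\mathbb C^3$ with $\eta=dz+p\,dq$, viewed as a form with values in $\mathbb C=\mathbb R^2$. Both $\ker\omega^1$ and $\ker\omega^2$ are the $z$-plane, so $\eta$ is $2$-contact. Let $G=\mathbb R$ translate $\operatorname{Re}q$, and take $\mu=0$. The action is free and proper, $J=p$ is a submersion, and
$$D_1=\langle\partial_{\operatorname{Im}z},\partial_{\operatorname{Re}q}\rangle,\qquad D_2=\langle\partial_{\operatorname{Re}z},\partial_{\operatorname{Re}q}\rangle .$$
So (B) holds. But $Q=\mathbb R\times\mathbb C$ and $\bar\eta=dz$. Hence $\ker d\bar\eta$ has rank $3$, and $\bar\eta$ is not $2$-contact.

## 5. Two by-products

### Exact $k$-symplectic reduction

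The following is [4, Theorem 3.23], with the tangent space again read as $W_\alpha$.

**Corollary 5.** *Let $\eta$ be any $G$-invariant $\mathbb R^k$-valued one-form on $M$. Suppose that $N$ is a submanifold, $Q=N/K$ is a manifold, and $\pi$ is a submersion. Suppose that (A) and (B) hold with $D_\alpha$ replaced by*
$$D'_\alpha=\ker\omega^\alpha_x+\mathfrak k_\alpha x.$$
*Then $i^*\eta$ descends to a form $\bar\eta$ with $\ker d\bar\eta=0$. That is, $(Q,\bar\eta)$ is an exact $k$-symplectic manifold.*

*Proof.* Only Step 2 used the $k$-contact condition, so Step 1 applies unchanged. The proof of Lemma 2, with the conditions on $\eta^\alpha$ deleted, gives
$$D'_\alpha=\{v\in W_\alpha:\ \omega^\alpha(v,W_\alpha)=0\}.$$
As in Step 3, a vector $v\in T_xN$ then satisfies $\pi_*v\in\ker d\bar\eta$ if and only if $v\in\bigcap_\alpha D'_\alpha$. By (B), this means $\pi_*v=0$. ∎

### Reduction of the dynamics

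The following gives [4, Theorem 4.16].

**Corollary 6.** *In Theorem 1, assume (A) and (B). Let $h$ be a $K$-invariant function on $M$. Let $X_1,\dots,X_k$ be $K$-invariant vector fields, tangent to $N$, that satisfy the Hamilton–De Donder–Weyl equations*
$$\sum_\alpha\iota_{X_\alpha}d\eta^\alpha=dh-\sum_\alpha(R_\alpha h)\eta^\alpha,\qquad\sum_\alpha\eta^\alpha(X_\alpha)=-h .$$
*Then $h|_N$ and the fields $X_\alpha|_N$ descend to $Q$, where they satisfy the same equations for $\bar\eta$. The map $\pi$ intertwines the local flows.*

*Proof.* The function and the fields descend by invariance, and $\pi$ intertwines the flows of $\pi$-related fields. By Theorem 1, the Reeb fields are also $\pi$-related. Hence the pull-back by $\pi$ of each equation on $Q$ is the pull-back by $i$ of the corresponding equation on $M$. Since $\pi^*$ is injective, the equations hold on $Q$. ∎

## References

1. C. Blacker, *Polysymplectic reduction and the moduli space of flat connections*, J. Phys. A **52** (2019), 335201.
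2. L. Colombo, J. de Lucas, X. Rivas and B. M. Zawora, *An energy-momentum method for ordinary differential equations with an underlying $k$-polysymplectic manifold*, arXiv:2311.15035.
3. M. de León and M. E. Eyrea Irazú, *Hamilton–Jacobi theory, symmetries and coisotropic reduction for contact Hamiltonian systems*, arXiv:2611.38594.
4. J. de Lucas, X. Rivas, S. Vilariño and B. M. Zawora, *Marsden–Meyer–Weinstein reduction for $k$-contact field theories*, arXiv:2505.05462. Statement numbers refer to the May 2025 version.
5. E. García-Toraño Andrés and T. Mestdag, *Conditions for symmetry reduction of polysymplectic and polycosymplectic structures*, arXiv:2303.16037.
6. K. Grabowska and J. Grabowski, *Reductions: precontact versus presymplectic*, arXiv:2211.16792.
7. J. C. Marrero, N. Román-Roy, M. Salgado and S. Vilariño, *Reduction of polysymplectic manifolds*, J. Phys. A **48** (2015), 055206; arXiv:1306.0337.
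8. J. Marsden and A. Weinstein, *Reduction of symplectic manifolds with symmetry*, Rep. Math. Phys. **5** (1974), 121–130.
9. K. R. Meyer, *Symmetries and integrals in mechanics*, in *Dynamical Systems* (M. Peixoto, ed.), Academic Press, 1973, 259–272.
10. C. Willett, *Contact reduction*, Trans. Amer. Math. Soc. **354** (2002), 4245–4260; arXiv:math/0104080.
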